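\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Chains of Lattices and Generalized Haiman Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Turner's theorem that the equivariant Borel-Moore
homology of an equivariantly formal unramified affine Springer fiber for
$\GL_n$ is a generalized Haiman ideal. The powers of ideals in the formula come
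from towers of $\PP^1$-bundles, and no earlier computation for affine Springer
fibers is needed. For $n=3$, we read off the product formula, minimal
generators and Hilbert series of the ideal from its highest weight vectors for
$\mathfrak{sl}_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we compute the homology of unramified affine Springer fibers
from textbook properties of torus actions. Let $n\ge2$ and consider a matrix
\begin{equation}\label{eq: gamma}
\gamma=\diag(\gamma_1,\dots,\gamma_n),\qquad
\gamma_i\in\C[[t]]\ \text{ pairwise distinct}.
\end{equation}
Write $d_{ij}$ for the order of $\gamma_i-\gamma_j$ in $t$. The case studied by
Turner \cite{Turner} is $\gamma_i=z_it^{d_i}$ with distinct $z_i\in\C^*$, where
$d_{ij}=\min(d_i,d_j)$.

The affine Springer fiber $\Sp_\gamma$ is the space of $\gamma$-stable lattices
in $\C((t))^n$. It carries commuting actions of $T=(\C^*)^n$ and $\Z^n$, which
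make its equivariant Borel-Moore homology $H^T_*(\Sp_\gamma)$ a module over
$$R=S[x_1^{\pm},\dots,x_n^{\pm}],\qquad S=H_T^*(pt)=\C[t_1,\dots,t_n].$$
As in \cite{Turner}, we call $\Sp_\gamma$ \emph{equivariantly formal} when this
module is free over $S$.

\subsection{Homology of Affine Springer Fibers}

Put
$$I_{ij}=(t_i-t_j,\,x_i-x_j)\subseteq R,\qquad
\cJ=\bigcap_{i<j}I_{ij}^{d_{ij}},\qquad
\Delta=\prod_{i<j}(t_i-t_j)^{d_{ij}}.$$
In Section \ref{sec: ASF} we prove the following. For $\gamma_i=z_it^{d_i}$ it
is the main theorem of Turner's paper \cite[Theorems 1.5 and 3.1]{Turner}.

\begin{thm}\label{thm: intro}
Let $\gamma$ be as in \eqref{eq: gamma}, with $\Sp_\gamma$ equivariantly
formal. Then localization to the fixed points gives an isomorphism of
$R$-modules $\Delta H^T_*(\Sp_\gamma)\cong\cJ$.
\end{thm}

Results of this kind begin with Goresky, Kottwitz and MacPherson \cite{GKM}.
Assuming purity, they described the ordinary equivariant homology for any
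reductive group, by reducing to $\mathrm{SL}_2$ with the lemma of Chang and
Skjelbred \cite{CS}. Kivinen \cite{Kivinen} proved Theorem \ref{thm: intro}
when all $d_{ij}$ are equal, and indicated the formula for unequal $d_i$ in a
remark. Turner deduced the theorem from Kivinen's result for $n=2$, using
subtori of codimension one and Hartogs' lemma.

The main work in these proofs is the case $n=2$. For $d_{12}\ge2$ there are
infinitely many one-dimensional $T$-orbits, so both \cite{GKM} and
\cite{Kivinen} enlarge $T$ by loop rotation. One must then know formality for
$n=2$, classify the one-dimensional orbits of the larger torus, solve the
conditions that they impose, and finally remove the extra parameter.

None of these four steps is needed here. Passing from a rank two lattice to a
sublattice of codimension one is the choice of a point of $\PP^1$, and the
localized class of that $\PP^1$ is
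$$u_{ij}=\frac{x_i}{t_i-t_j}+\frac{x_j}{t_j-t_i}=\frac{x_i-x_j}{t_i-t_j}.$$
Taking $r$ such steps gives the class $u_{ij}^r$. Starting from a fixed point,
one can take $d_{ij}$ steps without leaving $\Sp_\gamma$, and
$$(t_i-t_j)^{d_{ij}}\bigl(R+Ru_{ij}+\dots+Ru_{ij}^{d_{ij}}\bigr)=I_{ij}^{d_{ij}}.$$
An exact sequence shows that the pair $i,j$ contributes nothing else, and a
greatest common divisor argument combines the pairs.

The idea of treating one pair $i,j$ at a time is retained from
\cite{CS,GKM,Turner}, and our divisor argument is an elementary form of
Hartogs' lemma. The spaces of chains are the usual Bott-Samelson resolutions of
affine Schubert varieties. The class $u_{ij}$ is familiar from the work of
Bezrukavnikov, Finkelberg and Mirkovi\'c on the affine Grassmannian \cite{BFM},
and generating by classes of orbit closures is standard, see \cite{Brion97}.
Our contribution is to use these in place of the computation with loop rotation.

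We do not address whether $\Sp_\gamma$ is always equivariantly formal. See
\cite{Turner26} for recent work on the related question of freeness of the
ideals.

\subsection{Generalized Haiman Ideals}

When all $d_{ij}$ are equal, $\cJ$ is a localization of an ideal studied by
Haiman \cite{Haiman}. For $n=3$ and arbitrary $d_1\le d_2\le d_3$, Turner found
generators of the ideal $\cJ=\cJ(d_1,d_2)$, the Hilbert series of its
polynomial version, and the following factorization.

\begin{thm}\label{thm: intro product}
For $n=3$ we have $\cJ(d_1,d_2)=\cJ(1,1)^{d_1}\,\cJ(0,1)^{d_2-d_1}$.
\end{thm}

The proofs in \cite[Section 5]{Turner} build a vector space basis by following
chains of cancellations between monomials. In Sections \ref{sec: n=3} and
\ref{sec: proofs} we use instead the classical action of $\mathfrak{sl}_2$ that
mixes the two sets of variables. On highest weight vectors, the three vanishing
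conditions become divisibility by powers of three coprime linear forms, and all
three results follow quickly. De Concini, Eisenbud and Procesi \cite{DEP} used
highest weight vectors in a similar way for symbolic powers of determinantal
ideals. These two sections are independent of the proof of
Theorem \ref{thm: intro}.

\section{Background}
\label{sec: background}

Write $\cK=\C((t))$ and $\cO=\C[[t]]$. Let $e_1,\dots,e_n$ be the standard
basis of $\cK^n$, and let $p_k$ be the coordinate projection onto $\cK e_k$. A
\emph{lattice} is the $\cO$-span of a basis of $\cK^n$. The lattices stable
under every $p_k$ are
$$L_m=t^{m_1}\cO e_1\oplus\dots\oplus t^{m_n}\cO e_n,\qquad m\in\Z^n.$$
They lie in $\Sp_\gamma=\{L:\gamma L\subseteq L\}$ and are fixed by $T$, which
acts by diagonal matrices $\lambda=\diag(\lambda_1,\dots,\lambda_n)$. The
translation $x_k$ multiplies the $k$-th coordinate by $t$. We identify a
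character of $T$ with its first Chern class, so that $\lambda_i/\lambda_j$
corresponds to $t_i-t_j\in S$.

The lattices of $\Sp_\gamma$ between $t^NL_0$ and $t^{-N}L_0$ form a closed
$T$-stable subvariety of a finite union of Grassmannians. The homology of
$\Sp_\gamma$, or of a closed $T$-stable subset, is the direct limit over these
bounded pieces. Coefficients are in $\C$, and $F$ is the fraction field of $S$.
We use the following general facts about $T$-varieties.

\begin{fact}[see \cite{AF,AB,Brion00}]\label{fact: BM}\leavevmode
\begin{enumerate}
\item Proper pushforward commutes with restriction to open subsets. A closed
$T$-stable subset $Z'\subseteq Z$ gives a long exact sequence of $S$-modules
$$\cdots\to H^T_*(Z')\to H^T_*(Z)\to H^T_*(Z\setminus Z')\to\cdots.$$
\item If $Z$ is smooth and connected, then $H^T_*(Z)=H^*_T(Z)\cap[Z]$.
\item If $Z$ is smooth and projective with finitely many fixed points, then
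$[Z]=\sum_{z\in Z^T}[z]/e(z)$ in $H^T_*(Z)\otimes_SF$, where $e(z)$ is the
product of the tangent weights at $z$.
\end{enumerate}
\end{fact}

We also need the localization theorem. We recall its proof, since it matters
which characters are inverted.

\begin{fact}\label{fact: loc}
Let $Z'\subseteq Z$ be closed $T$-stable subsets of a projective space with a
linear action of $T$. Suppose that the stabilizer of each point of
$Z\setminus Z'$ lies in the kernel of one of the characters
$\chi_1,\dots,\chi_k$. Then $H^T_*(Z')\to H^T_*(Z)$ becomes an isomorphism once
$\chi_1,\dots,\chi_k\in S$ are inverted.
\end{fact}

\begin{proof}
Stratify $Z\setminus Z'$ by the set of nonzero coordinates in a weight basis.
The stabilizer is constant on a stratum. A character $\chi$ that is trivial on
it is the weight of a monomial in the ratios of the nonzero coordinates. This
invertible function trivializes the line bundle of $\chi$, so $\chi$ kills the
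homology of the stratum. Now apply Fact \ref{fact: BM}(1).
\end{proof}

\section{Borel-Moore Homology of \texorpdfstring{$\Sp_\gamma$}{Sp}}
\label{sec: ASF}

For $i<j$, let $Y_{ij}\subseteq\Sp_\gamma$ be the closed subset of lattices
that are stable under $p_k$ for all $k\ne i,j$. Let $s_{ij}$ be the product of
the $t_k-t_l$ with $k<l$ and $(k,l)\ne(i,j)$. The proof of
Theorem \ref{thm: intro} has three steps:
\begin{enumerate}
\item Show that $Y_{ij}$ carries all the homology after inverting $s_{ij}$.
\item Generate the homology of $Y_{ij}$ by spaces of chains of lattices.
\item Remove the denominators by varying $i$ and $j$.
\end{enumerate}
Formality enters only at the end of the last step.

\begin{lemma}\label{lem: stabilizer}
If a lattice $L$ is not stable under $p_k$, then for some $l\neq k$ the
equation $\lambda_k=\lambda_l$ holds on the stabilizer of $L$ in $T$.
\end{lemma}

\begin{proof}
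Otherwise, for each $l\ne k$ choose $\lambda^{(l)}$ in the stabilizer with
$\lambda^{(l)}_k\ne\lambda^{(l)}_l$. The operator
$\prod_{l\ne k}(\lambda^{(l)}-\lambda^{(l)}_l\,\mathrm{Id})$ maps $L$ into
itself and is a nonzero multiple of $p_k$.
\end{proof}

By this lemma, Fact \ref{fact: loc} applies on each bounded piece to the
subsets $\{L_m\}_{m\in\Z^n}$ and $Y_{ij}$. Passing to the limit, we get
\begin{equation}\label{eq: loc}
R\otimes_SF\cong H^T_*(\Sp_\gamma)\otimes_SF,\qquad
H^T_*(Y_{ij})[s_{ij}^{-1}]\cong H^T_*(\Sp_\gamma)[s_{ij}^{-1}].
\end{equation}
The first isomorphism defines the $R$-linear localization map
$$\varphi:H^T_*(\Sp_\gamma)\to R\otimes_SF,\qquad \varphi([L_m])=x^m.$$
We apply $\varphi$ to classes on $Y_{ij}$ by first pushing them forward.

Now fix $i<j$, and consider lattices stable under $p_k$ for all $k\ne i,j$.
Such a lattice $L$ is the direct sum of a rank two lattice in
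$\cK e_i\oplus\cK e_j$ and the remaining $p_kL$. Its \emph{hull} is
$L_m=\bigoplus_{k=1}^np_kL$, and its \emph{depth} is $\dim_\C L_m/L$. Let
$U(m,r)$ be the set of such lattices with hull $L_m$ and depth $r$.

\begin{lemma}\label{lem: strata}\leavevmode
\begin{enumerate}
\item For $L\in U(m,r)$ we have $L_m/L\cong\cO/t^r\cO$, and $L\in\Sp_\gamma$ if
and only if $r\le d_{ij}$.
\item $U(m,r)$ is smooth and connected, and $H^T_*(U(m,r))=S\cdot[U(m,r)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $U(m,0)=\{L_m\}$, we may assume $r\ge1$. Translate to $m=0$ and ignore the
coordinates $k\ne i,j$. Since $p_iL=\cO e_i$, the lattice $L$ is spanned by one
vector $e_i+fe_j$ together with $L\cap\cO e_j$. Hence
$$L=\cO(e_i+fe_j)+t^r\cO e_j$$
for a unique $f\in\cO/t^r\cO$, and $e_j$ generates $L_0/L$. The condition
$p_jL=\cO e_j$ says that $f$ is a unit. The vector
$(\gamma-\gamma_i)(e_i+fe_j)=(\gamma_j-\gamma_i)fe_j$ lies in $L$ exactly when
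$r\le d_{ij}$, which proves (1).

The subspace $L/t^rL_0$ is the graph of multiplication by $f$, so the
coefficients of $f$ identify the variety $U(m,r)$ with $\C^*\times\C^{r-1}$.
The torus multiplies $f$ by $\lambda_j/\lambda_i$. Thus $U(m,r)$ retracts
equivariantly onto the orbit $\C^*$, and $H^*_T(U(m,r))=S/(t_i-t_j)$. Now (2)
follows from Fact \ref{fact: BM}(2).
\end{proof}

\begin{prop}\label{prop: chains}
We have $(t_i-t_j)^{d_{ij}}\,\varphi\bigl(H^T_*(Y_{ij})\bigr)=I_{ij}^{d_{ij}}$.
\end{prop}

\begin{proof}
For $0\le r\le d_{ij}$, let $B(m,r)$ be the space of chains of lattices
$$L_m=L^0\supset L^1\supset\dots\supset L^r$$
in which each step replaces the rank two summand $M$ by a sublattice of
codimension one and keeps the other summands. A step is the choice of a line in
the plane $M/tM$. So $B(m,r)$ is a tower of $\PP^1$-bundles, and is smooth and
projective.

Let $\pi$ send a chain to $L^r$, and let $Z(m,r)$ be the image. The hull of
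$L^r$ is contained in $L_m$, so either $L^r\in U(m,r)$ or $L^r$ has depth less
than $r$. By Lemma \ref{lem: strata}(1), $Z(m,r)\subseteq Y_{ij}$. Moreover,
$\pi$ is bijective over $U(m,r)$, because $\cO/t^r\cO$ has exactly one
composition series. Therefore the class $b_{m,r}=\pi_*[B(m,r)]$ restricts to
$[U(m,r)]$.

\emph{The $b_{m,r}$ generate $H^T_*(Y_{ij})$ over $S$.} Let
$Y^r\subseteq Y_{ij}$ be the set of lattices of depth at most $r$, so that
$Y^{-1}=\emptyset$ and $Y^{d_{ij}}=Y_{ij}$. It is the union of the projective
varieties $Z(m,r')$ with $r'\le r$, only finitely many of which meet a given
bounded piece. So $Y^r$ is closed, and any class on it comes from a class $h$
on a finite union $W$ of these varieties. The complement $W\setminus Y^{r-1}$
is a finite disjoint union of its closed subsets
$Z(m,r)\setminus Y^{r-1}=U(m,r)$. By Lemma \ref{lem: strata}(2), we can
subtract from $h$ an $S$-linear combination of the $b_{m,r}$ so that the
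difference vanishes on $W\setminus Y^{r-1}$. The difference then comes from
$Y^{r-1}$ by Fact \ref{fact: BM}(1), and we conclude by induction on $r$.

\emph{We have $\varphi(b_{m,r})=x^mu_{ij}^r$.} In a $T$-fixed chain, each step
is translation by $x_i$ or by $x_j$. The tangent space to the $\PP^1$ of that
step is $\mathrm{Hom}(\text{line},\text{quotient})$, of weight $t_i-t_j$ in the
first case and $t_j-t_i$ in the second. Summing over the $2^r$ fixed chains,
Fact \ref{fact: BM}(3) gives
$$\varphi(b_{m,r})=x^m\left(\frac{x_i}{t_i-t_j}+\frac{x_j}{t_j-t_i}\right)^r
=x^m\,\frac{(x_i-x_j)^r}{(t_i-t_j)^r}.$$

Thus $(t_i-t_j)^{d_{ij}}\varphi(H^T_*(Y_{ij}))$ is the ideal generated by
$(x_i-x_j)^r(t_i-t_j)^{d_{ij}-r}$ for $0\le r\le d_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro}]
We use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $M$ be a free $S$-module and $f\in M\otimes_SF$. If $sf\in M$
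for all $s$ in a subset of $S$ with greatest common divisor $1$, then $f\in M$.
\end{itemize}
Indeed, the reduced denominator of each coordinate of $f$ divides every such
$s$.

Let $g\in\Delta\varphi(H^T_*(\Sp_\gamma))$. By \eqref{eq: loc} and
Proposition \ref{prop: chains}, for large $N$ we have
$$s_{ij}^Ng\in I_{ij}^{d_{ij}}\qquad\text{for all } i<j.$$
The $s_{ij}^N$ have no common factor and $R$ is free over $S$, so $g\in R$ by
$(*)$. The ideal $I_{ij}^{d_{ij}}$ consists of the elements of $R$ vanishing to
order at least $d_{ij}$ along $\{t_i=t_j,\ x_i=x_j\}$. Orders of vanishing add
under multiplication, and $s_{ij}$ has order $0$. Hence $g\in I_{ij}^{d_{ij}}$
for all $i<j$, that is, $g\in\cJ$.

Conversely, let $g\in\cJ$ and put $\Delta_{ij}=\Delta/(t_i-t_j)^{d_{ij}}$.
Since $H^T_*(\Sp_\gamma)$ is free over $S$, the map $\varphi$ is injective. Its
image $M$ is free, and $M\otimes_SF=R\otimes_SF$. By
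Proposition \ref{prop: chains},
$$\Delta_{ij}\cdot\frac{g}{\Delta}=\frac{g}{(t_i-t_j)^{d_{ij}}}\in M
\qquad\text{for all } i<j.$$
The $\Delta_{ij}$ have no common factor, so $g/\Delta\in M$ by $(*)$. Therefore
$\varphi$ maps $\Delta H^T_*(\Sp_\gamma)$ isomorphically onto $\cJ$.
\end{proof}

\begin{rem}
The inclusion $\Delta\varphi(H^T_*(\Sp_\gamma))\subseteq\cJ$ was proved without
formality, and so holds for every $\gamma$ as in \eqref{eq: gamma}.
\end{rem}

\section{The Ideal \texorpdfstring{$J$}{J} for \texorpdfstring{$n=3$}{n=3}}
\label{sec: n=3}

Let $n=3$, $d_{12}=d_{13}=d_1$ and $d_{23}=d_2$, where $0\le d_1\le d_2$. We use
Turner's variables
$$a=t_1-t_2,\quad b=x_1-x_2,\quad c=t_3-t_2,\quad d=x_3-x_2.$$
In $P=\C[a,b,c,d]$, put $I_1=(a,b)$, $I_2=(c,d)$, $I_3=(a-c,b-d)$ and
$$J=J(d_1,d_2)=I_1^{d_1}\cap I_2^{d_2}\cap I_3^{d_1}.$$
Since $R$ is flat over $P$, we have $\cJ=JR$. From now on $q$ and $t$ record
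bidegrees: $a,c$ have bidegree $q$, and $b,d$ have bidegree $t$.

The quadric $\delta=ad-bc$ lies in all three ideals $I_k$. For $0\le j\le d_1$,
a \emph{product of level $j$} is a polynomial $\delta^j\mu_1\mu_2\mu_3$, where
$\mu_k$ is a monomial in the two given generators of $I_k$, and
$\mu_1,\mu_2,\mu_3$ have degrees $d_1-j$, $d_2-j$, $d_1-j$. These products have
total degree $2d_1+d_2-j$, and their bidegrees are the terms of
$$(qt)^j\,[2d_1+d_2-3j+1]_{q,t},\qquad\text{where }
[k+1]_{q,t}=q^k+q^{k-1}t+\dots+t^k.$$

\begin{thm}\label{thm: n=3}\leavevmode
\begin{enumerate}
\item $J(d_1,d_2)=\bigl((\delta)+I_1I_2I_3\bigr)^{d_1}\,I_2^{d_2-d_1}$.
\item Choose any one product in each of the bidegrees above, for
$0\le j\le d_1$. The chosen products form a minimal generating set of $J$.
\item The Hilbert series of $J$ is $G(q,t)+G(t,q)$, where
$$G(q,t)=\frac{q^{2d_1+d_2}}{(1-q)^2(1-t/q)(1-t/q^2)}
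+\frac{q^{d_2}t^{d_1}(1+q)}{(1-q)(1-t)(1-t/q)(1-q^2/t)}.$$
\end{enumerate}
\end{thm}

Part (1) gives $J(1,1)=(\delta)+I_1I_2I_3$ and $J(0,1)=I_2$, so it implies
Theorem \ref{thm: intro product}. The generators $A_{i,j},B_{i,j},C_{i,j},D_j$
of \cite[Theorem 4.1]{Turner} are one choice in (2), and (3) is the formula of
\cite[Section 5.2]{Turner}. By (2), the Hilbert series of $J/(a,b,c,d)J$ is
$$\sum_{j=0}^{d_1}(qt)^j\,[2d_1+d_2-3j+1]_{q,t},$$
which is the generalized $(q,t)$-Catalan number of \cite[Example 1.2]{qt}.

\begin{example}
One minimal generating set of $J(1,1)$ is
$$ac(a-c),\quad ac(b-d),\quad ad(b-d),\quad bd(b-d),\quad \delta.$$
\end{example}

\section{Proofs}
\label{sec: proofs}

\subsection{Highest Weight Vectors and Generators}

The derivations $E=a\partial_b+c\partial_d$ and $b\partial_a+d\partial_c$
generate an action of $\mathfrak{sl}_2$ on $P$. It preserves total degree and
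each $I_k$, and kills $\delta$. Hence it preserves $J$, and $J$ is generated as
an $\mathfrak{sl}_2$-module by $J\cap\ker E$. Write $k_+=\max(k,0)$.

\begin{lemma}\label{lem: hw}
We have $J\cap\ker E=\bigoplus_{j\ge0}h_j\,\C[a,c]$, where
$$h_j=\delta^j\,a^{(d_1-j)_+}\,c^{(d_2-j)_+}\,(a-c)^{(d_1-j)_+}.$$
\end{lemma}

\begin{proof}
The polynomials of degree $k$ in $a,b$ and degree $l$ in $c,d$ form the
representation $\mathrm{Sym}^k\C^2\otimes\mathrm{Sym}^l\C^2$. By the
Clebsch-Gordan rule, the kernel of $E$ on it has basis
$\delta^ja^{k-j}c^{l-j}$ for $0\le j\le\min(k,l)$. So each $f\in\ker E$ is
uniquely a sum $\sum_j\delta^jg_j$ with $g_j\in\C[a,c]$.

Now $f\in I_1^m$ exactly when its components with $k<m$ vanish, that is, when
$a^{(m-j)_+}$ divides $g_j$ for all $j$. Likewise, $f\in I_2^m$ exactly when
$c^{(m-j)_+}$ divides each $g_j$. The substitution
$(a,b,c,d)\mapsto(a-c,b-d,c,d)$ fixes $\delta$, preserves $\C[a,c]$ and takes
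$I_1$ to $I_3$. So $f\in I_3^m$ exactly when $(a-c)^{(m-j)_+}$ divides each
$g_j$. The lemma follows because $a$, $c$ and $a-c$ are pairwise coprime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: n=3}(1)]
Let $Q$ be the right hand side. Expanding the power shows that $Q$ is generated
by the products of levels $0,\dots,d_1$. It is stable under $\mathfrak{sl}_2$,
and $Q\subseteq J$ because $\delta$ lies in each $I_k$. For $j\le d_1$, the
vector $h_j$ is a product of level $j$. For $j>d_1$, it lies in
$\delta^{d_1}I_2^{d_2-d_1}$, since $\delta,c\in I_2$. Thus $Q$ contains
$J\cap\ker E$, and so $Q=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: n=3}(2)]
Let $v_k,w_k$ be the given generators of $I_k$, of bidegrees $q$ and $t$. Then
$v_kw_l-w_kv_l=\pm\delta$ for $k\ne l$. Two products of level $j<d_1$ with the
same bidegree are connected by a sequence of moves replacing $v_kw_l$ by
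$w_kv_l$. Each move changes the product by $\pm\delta^{j+1}$ times the remaining
linear factors, which is a multiple of a product of level $j+1$. At level $d_1$
there is only one product in each bidegree. By descending induction on $j$, the
chosen products generate all the others, and hence generate $J$.

Suppose that a chosen product of level $j$ were redundant. The chosen products
have distinct bidegrees, so it would be a combination of those of smaller total
degree. These have level greater than $j$, so it would be divisible by
$\delta^{j+1}$. But the irreducible quadric $\delta$ does not divide a product
of linear forms.
\end{proof}

\subsection{The Hilbert Series}

\begin{proof}[Proof of Theorem \ref{thm: n=3}(3)]
A highest weight vector of bidegree $(qt)^jq^k$ generates an irreducible module
with Hilbert series
$$(qt)^j[k+1]_{q,t}=\frac{(qt)^jq^k}{1-t/q}+\frac{(qt)^jt^k}{1-q/t}.$$
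Let $\Sigma$ be the sum of the bidegrees of all the $h_j$. By
Lemma \ref{lem: hw}, the Hilbert series of $J$ is
$\Sigma/\bigl((1-q)^2(1-t/q)\bigr)$ plus its image under $q\leftrightarrow t$.
The ranges $j<d_1$, $d_1\le j<d_2$ and $j\ge d_2$ give three geometric series:
\begin{align*}
\Sigma&=\frac{q^{2d_1+d_2}-q^{d_2}t^{d_1}}{1-t/q^2}
+\frac{q^{d_2}t^{d_1}-(qt)^{d_2}}{1-t}+\frac{(qt)^{d_2}}{1-qt}\\
&=\frac{q^{2d_1+d_2}}{1-t/q^2}
+\frac{q^{d_2}t^{d_1}(1-q^2)}{(1-t)(1-q^2/t)}
-\frac{(qt)^{d_2}\,t(1-q)}{(1-t)(1-qt)}.
\end{align*}
Therefore
$$\frac{\Sigma}{(1-q)^2(1-t/q)}
=G(q,t)-\frac{(qt)^{d_2+1}}{(1-q)(1-t)(1-qt)(q-t)}.$$
The last term is antisymmetric in $q$ and $t$, so it cancels in the sum.
\end{proof}

\end{document}
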